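\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title[Singular measures with frames but no Riesz bases]
{Singular measures with Fourier frames but no Riesz bases of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study exponential systems for Riesz product measures with growing digit sets.
For every $\alpha\in[0,1]$ we give an explicit singular continuous measure on the real line, of Hausdorff dimension $\alpha$, that has a tight Fourier frame and has no Riesz basis of exponentials.
\end{abstract}

\maketitle

\section{\bf Introduction}

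Let $\cB:=\{b_n\}_{n=1}^\infty$ and $\cD:=\{d_n\}_{n=1}^\infty$ be sequences of integers with
\begin{equation}\label{bd.eq}
d_n\ge 2\quad{\rm and}\quad 2\le b_n/d_n\in\Z,\qquad n\ge 1,
\end{equation}
and put $\rho_1:=1$ and $\rho_{n+1}:=b_n\rho_n$.
A sequence $\cA:=\{A_n\}_{n=1}^\infty$ of nonempty {\em digit sets} $A_n\subset\{0,1,\ldots,d_n-1\}$ determines the compact set
\begin{equation}\label{cantor.def}
C(\cA):=\Big\{\sum_{n=1}^\infty \frac{j_n}{d_n\rho_n}:\ j_n\in A_n\Big\}.
\end{equation}
It also determines the {\em Riesz product measure} $\mu_\cA$, which is the distribution of the sum in \eqref{cantor.def} when the digits $j_n$ are independent and uniformly distributed in $A_n$. Equivalently,
\begin{equation*}
\widehat{\mu_\cA}(\xi):=\int_\R e^{-2\pi i\xi x}\,d\mu_\cA(x)
=\prod_{n=1}^\infty\Big(\frac1{\#A_n}\sum_{j\in A_n}e^{-2\pi i j\xi/(d_n\rho_n)}\Big).
\end{equation*}
When no digit is omitted, we write $C(\cB,\cD)$ and $\mu_{\cB,\cD}$ for the set and the measure.

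Let $\mu$ be a finite Borel measure on $\R^k$, let $\Lambda\subset\R^k$ be countable, and write $e_\lambda(x):=e^{-2\pi i\lambda\cdot x}$.
The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a {\em Fourier frame} for $L^2(\mu)$ with bounds $0<a\le b<\infty$ if
\begin{equation*}
a\|f\|^2_{L^2(\mu)}\le\sum_{\lambda\in\Lambda}\big|\langle f,e_\lambda\rangle_{L^2(\mu)}\big|^2\le b\|f\|^2_{L^2(\mu)},\qquad f\in L^2(\mu),
\end{equation*}
and the frame is {\em tight} if $a=b$. The system is a {\em Riesz basis} with bounds $a,b$ if it is complete and
\begin{equation*}
a\sum_{\lambda\in\Lambda}|c_\lambda|^2\le\Big\|\sum_{\lambda\in\Lambda}c_\lambda e_\lambda\Big\|^2_{L^2(\mu)}\le b\sum_{\lambda\in\Lambda}|c_\lambda|^2
\end{equation*}
for all finitely supported sequences $c$. An orthonormal basis is a Riesz basis, and a Riesz basis is a frame with the same bounds. A probability measure with an orthonormal basis of exponentials is called {\em spectral}.

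The comparison of these three properties for measures was taken up by He, Lai and Lau \cite{HLL}. They showed that a compactly supported measure with a Fourier frame is discrete, absolutely continuous or singular continuous. So the question whether the existence of a frame implies the existence of a Riesz basis has three cases.
In the discrete case the answer is yes \cite{HLL}.
In the absolutely continuous case it is no. Every bounded set of positive measure has a tight Fourier frame, and finite unions of intervals have Riesz bases \cite{KN}, but Kozma, Nitzan and Olevskii \cite{KNO} found a bounded subset of $\R$ with no Riesz basis of exponentials.

This paper settles the third case, that of singular continuous measures on the line.
The first spectral measures of this type are due to Jorgensen and Pedersen \cite{JP}. Examples with a Riesz basis but no orthonormal basis appear in \cite{HLL}; see \cite{LW, DEL, LSX} for later constructions of frames and bases.
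Many obstructions are also known. They come from non-uniform weights \cite{DL}, from dimension and Fourier decay \cite{Lev, ILLW, LL}, and from arithmetic, as in the recent proofs that the middle-third Cantor measure has no Fourier frame \cite{DLT, FSW}.
All of them exclude frames, so they cannot tell frames from Riesz bases.
To our knowledge, no singular continuous measure on $\R$ was known to have the former and lack the latter.

Our starting point is the following theorem of Dai and Sun.

\begin{theo}[{\cite[Theorem 1.1]{DS}}]\label{ds.thm}
Let $\cB$ and $\cD$ satisfy \eqref{bd.eq}, and set
\begin{equation*}
\Lambda_{\cB,\cD}:=\Big\{\sum_{n=1}^L l_n\rho_n:\ L\ge 1,\ l_n\in\{0,1,\ldots,d_n-1\}\Big\}.
\end{equation*}
Then $\{e_\lambda\}_{\lambda\in\Lambda_{\cB,\cD}}$ is an orthonormal basis for $L^2(\mu_{\cB,\cD})$.
\end{theo}

The idea of \cite{DS} is that the number $d_n$ of consecutive digits may tend to infinity without harming completeness, while the ratio $\ln d_n/\ln b_n$ prescribes the dimension. We use this freedom for a different purpose. A level with many digits has room for a large finite configuration, and carving that configuration out costs very little mass. If the costs are summable, the orthonormal basis survives as a tight frame.

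Our configuration is a square with one corner cut off. For integers $m\ge1$ and $N\ge 4m$, define the pentagon
\begin{equation}\label{pentagon.def}
P(N,m):=\{(x,y)\in\Z^2:\ 0\le x,y<N,\ x+y\ge m\}
\end{equation}
and the digit set
\begin{equation*}
A(N,m):=\{x+Ny:\ (x,y)\in P(N,m)\}.
\end{equation*}
Thus $A(N,m)$ consists of all but $m(m+1)/2$ of the integers $0,1,\ldots,N^2-1$.

\begin{theo}\label{main.thm}
Let $\cB$ and $\cD$ satisfy \eqref{bd.eq}. Suppose that the digit sets $\cA$ satisfy
\begin{equation}\label{mass.eq}
\theta:=\prod_{n=1}^\infty\frac{\#A_n}{d_n}>0
\end{equation}
and that
\begin{equation}\label{corner.eq}
\text{for arbitrarily large $m$ there are $n\ge 1$ and $N\ge4m$ with } A_n=A(N,m).
\end{equation}
Then the following statements hold.
\begin{itemize}
\item[(i)] The system $\{e_\lambda\}_{\lambda\in\Lambda_{\cB,\cD}}$ is a tight frame for $L^2(\mu_\cA)$ with bound $1/\theta$.
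\item[(ii)] The space $L^2(\mu_\cA)$ has no Riesz basis of exponentials.
\item[(iii)] Neither has $L^2(\mu_\cA\times\eta)$, for any nonzero finite Borel measure $\eta$ on $\R^k$, nor $L^2(\sigma)$, for any finite measure $\sigma$ with the same null sets as $\mu_\cA$.
\end{itemize}
\end{theo}

Such digit sets exist whenever $\sup_n d_n=\infty$, and $\theta$ can be made larger than $1-\epsilon$ for any given $\epsilon\in(0,1)$. Indeed, choose levels $n_1<n_2<\cdots$ such that $N_m:=\lfloor d_{n_m}^{1/2}\rfloor\ge4m$ and $\#A(N_m,m)>(1-2^{-m}\epsilon)d_{n_m}$. Put $A_{n_m}:=A(N_m,m)$, and keep all digits at the other levels.

The Hausdorff dimension of a probability measure is the infimum of the Hausdorff dimensions of the Borel sets of full measure. The next proposition, a variant of \cite[Proposition 1.2]{DS}, is proved in the appendix.

\begin{prop}\label{dimension.prop}
If \eqref{bd.eq} and \eqref{mass.eq} hold, then $\mu_\cA$ is singular and has no atoms. If moreover
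\begin{equation}\label{dimension.eq}
\lim_{n\to\infty}\frac{\ln d_n}{\ln b_n}=\alpha\quad{\rm and}\quad\lim_{n\to\infty}\frac{\ln b_n}{\ln\rho_n}=0,
\end{equation}
then $\mu_\cA$ has Hausdorff dimension $\alpha$.
\end{prop}

For an explicit example take
\begin{equation*}
d_n=16n^4,\qquad A_n=A(4n^2,n),\qquad
b_n=\begin{cases}d_n\big(1+\lceil d_n^{1/\alpha-1}\rceil\big)&{\rm if}\ 0<\alpha\le1,\\ d_n^{\,n+1}&{\rm if}\ \alpha=0.\end{cases}
\end{equation*}
Conditions \eqref{bd.eq}, \eqref{corner.eq} and \eqref{dimension.eq} are immediate, and \eqref{mass.eq} holds because $1-\#A_n/d_n\le1/(16n^2)$. Restoring the missing digits at finitely many levels brings $\theta$ as close to $1$ as we wish. This gives the main conclusion of the paper.

\begin{coro}\label{main.cor}
For every $\alpha\in[0,1]$ and $\epsilon>0$ there is a compactly supported singular continuous probability measure on $\R$, of Hausdorff dimension $\alpha$, that has a tight Fourier frame with bound less than $1+\epsilon$ and has no Riesz basis of exponentials.
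\end{coro}

\section{\bf Frames and Riesz bases of Riesz product measures}

In this section we reduce Theorem \ref{main.thm} to a statement about a single level.
Seen from level $n$, the measure $\mu_\cA$ is a sum of disjoint translates of one measure $\nu$, which collects all the other levels.
Every finite set of atoms has a Riesz basis of exponentials, so one level can only force the bounds of a Riesz basis to be far apart.
The difficulty is that $L^2(\nu)$ is infinite-dimensional, and a Riesz basis need not respect the levels. We therefore need an estimate that does not depend on $\nu$ at all.

\begin{theo}\label{pentagon.thm}
Let $m\ge1$ and $N\ge4m$ be integers, and let $\omega:\Z^2\to\R^k$ be an additive map. Let $\nu$ be a nonzero finite Borel measure on $\R^k$ whose translates $\nu(\cdot-\omega(z))$, $z\in P(N,m)$, are mutually singular, and set
\begin{equation}\label{direct.eq}
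\mu:=\sum_{z\in P(N,m)}\nu(\cdot-\omega(z)).
\end{equation}
If $L^2(\mu)$ has a Riesz basis of exponentials with bounds $a,b$, and if $K\ge b/a$ is an integer, then
\begin{equation}\label{bound.eq}
m<(8K)^{4(q+1)},\qquad{\rm where}\quad q:=\lceil K\ln(4K)\rceil.
\end{equation}
\end{theo}

In other words, $b/a\ge c\ln m/(\ln\ln m)^2$ for large $m$, with an absolute constant $c>0$. The proof is given in Section \ref{proof.sec}.

Two features of that proof come from elsewhere. Testing one Riesz basis on many translates of the underlying set is the approach of \cite{KNO}. The idea that an edge with no parallel partner obstructs Riesz bases is taken from Ortega-Cerd\`a's recent work on Lebesgue measure on triangles and balls \cite{OC}, which we cite from memory. No result of either paper is used. What we add is a finite, quantitative argument that works with values in an arbitrary Hilbert space. This is what allows $\nu$ to be singular.

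\begin{proof}[Proof of Theorem \ref{main.thm}]
By \eqref{bd.eq} we have $b_l\ge4$ for all $l$, and hence
\begin{equation}\label{tail.eq}
\sum_{l>n}\frac{d_l-1}{d_l\rho_l}\le\frac4{3\rho_{n+1}}\le\frac2{3d_n\rho_n},\qquad n\ge1.
\end{equation}
So every point of $C(\cB,\cD)$ has exactly one sequence of digits $(j_n)$. Under $\mu_{\cB,\cD}$ the digits are independent and uniformly distributed. The event that $j_n\in A_n$ for all $n$ has probability $\theta$, and conditioning on it gives
\begin{equation}\label{restriction.eq}
\mu_\cA=\theta^{-1}\mu_{\cB,\cD}|_{C(\cA)}.
\end{equation}

(i) Extend $f\in L^2(\mu_\cA)$ by zero to $C(\cB,\cD)$. Theorem \ref{ds.thm} and \eqref{restriction.eq} yield
\begin{equation*}
\sum_{\lambda\in\Lambda_{\cB,\cD}}\big|\langle f,e_\lambda\rangle_{L^2(\mu_\cA)}\big|^2
=\theta^{-2}\|f\|^2_{L^2(\mu_{\cB,\cD})}=\theta^{-1}\|f\|^2_{L^2(\mu_\cA)}.
\end{equation*}

(ii) Suppose that $L^2(\mu_\cA)$ has a Riesz basis of exponentials with bounds $a,b$, and fix an integer $K\ge b/a$. By \eqref{corner.eq} there is a level $n$ with $A_n=A(N,m)$ and with $m$ so large that \eqref{bound.eq} fails. Let $\nu$ be the distribution of $\sum_{l\ne n}j_l/(d_l\rho_l)$, where the $j_l$ are independent and uniform in $A_l$, divided by $\#A_n$. Put
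\begin{equation*}
\omega(x,y):=\frac{x+Ny}{d_n\rho_n}.
\end{equation*}
Then $\mu_\cA$ has the form \eqref{direct.eq}. The translate indexed by $(x,y)$ is carried by the set of points whose $n$-th digit is $x+Ny$. These sets are pairwise disjoint, so Theorem \ref{pentagon.thm} gives a contradiction.

(iii) For $\mu_\cA\times\eta$, repeat the proof of (ii) with $\nu\times\eta$ and $(\omega,0)$ in place of $\nu$ and $\omega$.

Now let $d\sigma=\psi\,d\mu_\cA$ with $\psi$ positive and integrable, and suppose that $L^2(\sigma)$ has a Riesz basis of exponentials with bounds $a,b$. We show that $\psi$ is bounded above and below, by the uniformity argument of Dutkay and Lai \cite{DL}.
Fix $n$, and let $C$ and $C'$ be two subsets of $C(\cA)$ obtained by prescribing the first $n$ digits. Then $C'=C+t$ for some $t$, and translation by $t$ carries $\mu_\cA|_C$ to $\mu_\cA|_{C'}$.
Let $X\subset C$ be a Borel set on which $\psi$ and $\psi(\cdot+t)$ are bounded away from zero, and put $f:=\chi_X/\psi$ and $g:=\chi_{X+t}/\psi$.
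The measures $f\,d\sigma$ and $g\,d\sigma$ are translates of each other, so $|\langle f,e_\lambda\rangle_{L^2(\sigma)}|=|\langle g,e_\lambda\rangle_{L^2(\sigma)}|$ for all $\lambda$. The frame inequalities give
\begin{equation*}
a\int_X\frac{d\mu_\cA(x)}{\psi(x+t)}\le b\int_X\frac{d\mu_\cA(x)}{\psi(x)}.
\end{equation*}
Hence $\psi(x)\le(b/a)\psi(x+t)$ for almost every $x\in C$. The roles of $C$ and $C'$ can be exchanged. Averaging over $C'$, we obtain
\begin{equation*}
(a/b)\psi_n\le\psi\le(b/a)\psi_n\quad\text{almost everywhere},
\end{equation*}
where $\psi_n$ is the conditional expectation of $\psi$ given the digits $j_{n+1},j_{n+2},\ldots$.
By the reverse martingale theorem and Kolmogorov's zero-one law, $\psi_n$ converges almost everywhere to the positive constant $\int\psi\,d\mu_\cA$.
Thus $L^2(\sigma)$ and $L^2(\mu_\cA)$ are the same space with equivalent norms. The given system is then a Riesz basis for $L^2(\mu_\cA)$, contrary to (ii).
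\end{proof}

\section{\bf Riesz bases on pentagons}\label{proof.sec}

In this section we prove Theorem \ref{pentagon.thm}. We slide the pentagon along its diagonal edge, keeping the origin on that edge. For each position we take the exponential sum that equals a fixed unit vector at the origin and vanishes on the rest of the pentagon. Each of these sums must have substantial mass on the column just beyond the right edge, and the columns are disjoint. On the other hand, the sums solve linear equations with a common right-hand side, and this forces many of them to be close to one another.

\begin{proof}[Proof of Theorem \ref{pentagon.thm}]
Write $P:=P(N,m)$ and $H:=L^2(\nu)$, and let $\{e_\lambda\}_{\lambda\in\Lambda}$ be the Riesz basis. After multiplying $\nu$ by a constant, we may assume that its bounds are $1/K$ and $1$. The norm of $\ell^2(\Lambda)$ is denoted by $\|\cdot\|$. Set
\begin{equation*}
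R:=(8K)^4,
\end{equation*}
and suppose, contrary to \eqref{bound.eq}, that $m\ge R^{q+1}$.

\smallskip
{\em Step 1: translation invariance.}
For $z\in\Z^2$ and a finitely supported sequence $c$ on $\Lambda$, define
\begin{equation*}
S_zc:=\sum_{\lambda\in\Lambda}c_\lambda\,e_\lambda(\cdot+\omega(z))\in H.
\end{equation*}
For $z\in P$ we have $\|S_zc\|_H\le\|c\|$. Also $S_{z+t}=S_zD_t$ for all $z,t\in\Z^2$, where $D_t$ is the unitary operator on $\ell^2(\Lambda)$ that multiplies $c_\lambda$ by $e_\lambda(\omega(t))$. So each $S_z$ extends to a bounded operator from $\ell^2(\Lambda)$ to $H$. For a finite set $X\subset\Z^2$, introduce the seminorm
\begin{equation*}
\|c\|_X:=\Big(\sum_{z\in X}\|S_zc\|_H^2\Big)^{1/2}.
\end{equation*}
The translates in \eqref{direct.eq} are mutually singular, so $f\mapsto(f(\cdot+\omega(z)))_{z\in P}$ is a unitary map from $L^2(\mu)$ onto $\ell^2(P;H)$. Combining this with the Riesz basis property and the identity $S_{z+t}=S_zD_t$, we find that for every $t\in\Z^2$ the map
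\begin{equation}\label{onto.eq}
c\longmapsto(S_zc)_{z\in P+t}\quad\text{is a bijection from $\ell^2(\Lambda)$ onto $\ell^2(P+t;H)$},
\end{equation}
and that
\begin{equation}\label{riesz.eq}
K^{-1}\|c\|^2\le\|c\|^2_{P+t}\le\|c\|^2,\qquad c\in\ell^2(\Lambda).
\end{equation}

\smallskip
{\em Step 2: the sliding pentagons.}
For $0\le j\le m$, let $P_j:=P-(j,m-j)$ and $P_j':=P_j+(1,0)$. By \eqref{pentagon.def},
\begin{align*}
P_j&=\{(x,y)\in\Z^2:\ -j\le x<N-j,\ \ j-m\le y<N+j-m,\ \ x+y\ge0\},\\
P_j'&=\{(x,y)\in\Z^2:\ -j<x\le N-j,\ \ j-m\le y<N+j-m,\ \ x+y\ge1\}.
\end{align*}
The origin belongs to $P_j$ and not to $P_j'$. The set
\begin{equation*}
L_j:=P_j'\setminus P_j
\end{equation*}
lies on the vertical line $x=N-j$, so $L_0,\ldots,L_m$ are pairwise disjoint.

All these sets lie in the square $Q:=[-m,N]^2\cap\Z^2$. The pentagon $P$ contains a square of $(N-m)^2$ lattice points, and $2(N-m)\ge N+m+1$ because $N\ge4m$. Hence four translates of $P$ cover $Q$, and \eqref{riesz.eq} gives
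\begin{equation}\label{square.eq}
\|c\|_Q\le2\|c\|,\qquad c\in\ell^2(\Lambda).
\end{equation}
For a fixed $z\in\Z^2$, the indices $j$ with $z\in P_j$ form a possibly empty set of consecutive integers. So $z$ belongs to at most two of the symmetric differences $\Delta_j:=P_j\triangle P_{j+1}$. Therefore
\begin{equation}\label{variation.eq}
\sum_{j=0}^{m-1}\|c\|_{\Delta_j}^2\le2\|c\|_Q^2\le8\|c\|^2.
\end{equation}

Consider the self-adjoint operators
\begin{equation*}
G_j:=\sum_{z\in P_j}S_z^*S_z,\qquad 0\le j\le m,
\end{equation*}
on $\ell^2(\Lambda)$. By \eqref{riesz.eq} their spectra lie in $[1/K,1]$, so
\begin{equation}\label{contraction.eq}
\|I-G_j\|\le1-1/K.
\end{equation}
The Cauchy--Schwarz inequality gives $|\langle(G_j-G_{j'})c,c'\rangle|\le\|c\|_{P_j\triangle P_{j'}}\|c'\|_Q$ for all $c,c'$. Together with \eqref{square.eq}, this implies
\begin{equation}\label{difference.eq}
\|(G_j-G_{j'})c\|\le2\|c\|_{P_j\triangle P_{j'}}.
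\end{equation}

\smallskip
{\em Step 3: the interpolating sequences.}
Fix $h\in H$ with $\|h\|_H=1$. By \eqref{onto.eq}, for every $0\le j\le m$ there is $c^{(j)}\in\ell^2(\Lambda)$ with
\begin{equation}\label{interpolation.eq}
S_0c^{(j)}=h\quad{\rm and}\quad S_zc^{(j)}=0\ \ {\rm for}\ z\in P_j\setminus\{0\},
\end{equation}
where $0$ denotes the origin of $\Z^2$. Since $\|c^{(j)}\|_{P_j}=1$, it follows from \eqref{riesz.eq} that
\begin{equation}\label{size.eq}
1\le\|c^{(j)}\|\le K^{1/2}.
\end{equation}
The origin is not in $P_j'$, so $S_zc^{(j)}=0$ for every $z\in P_j'\cap P_j$. Applying \eqref{riesz.eq} to the translate $P_j'$, we get
\begin{equation}\label{column.eq}
\|c^{(j)}\|_{L_j}=\|c^{(j)}\|_{P_j'}\ge K^{-1/2}.
\end{equation}
Finally, \eqref{interpolation.eq} shows that
\begin{equation}\label{equation.eq}
G_jc^{(j)}=w,\qquad{\rm where}\quad w:=S_0^*h
\end{equation}
does not depend on $j$.

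\smallskip
{\em Step 4: many of the $c^{(j)}$ are close together.}
Define
\begin{equation*}
\epsilon_0:=K^{1/2}\quad{\rm and}\quad\epsilon_{i+1}:=(1-1/K)\epsilon_i+\tfrac14K^{-3/2},\qquad i\ge0.
\end{equation*}
The fixed point of this recursion is $\frac14K^{-1/2}$. Hence $\epsilon_i\le K^{1/2}$ for all $i$, and by the choice of $q$,
\begin{equation}\label{epsilon.eq}
\epsilon_q\le e^{-q/K}K^{1/2}+\tfrac14K^{-1/2}\le\tfrac12K^{-1/2}.
\end{equation}
We claim that for every $0\le i\le q$ there are a set $J_i\subset\{0,\ldots,m\}$ of $R^{q+1-i}$ consecutive integers and a vector $u_i\in\ell^2(\Lambda)$ such that
\begin{equation}\label{claim.eq}
\|c^{(j)}-u_i\|\le\epsilon_i\quad{\rm for\ all}\ j\in J_i.
\end{equation}
Observe that \eqref{size.eq} and \eqref{claim.eq} imply
\begin{equation}\label{usize.eq}
\|u_i\|\le2K^{1/2}.
\end{equation}

For $i=0$, take $u_0:=0$ and $J_0:=\{1,\ldots,R^{q+1}\}$. Assume that the claim holds for some $i<q$, and cut $J_i$ into $R$ blocks of consecutive integers of equal length. By \eqref{variation.eq} and \eqref{usize.eq}, one of the blocks, which we call $J_{i+1}$, satisfies
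\begin{equation*}
\sum_{j:\ j,\,j+1\in J_{i+1}}\|u_i\|^2_{\Delta_j}\le\frac{32K}R.
\end{equation*}
For $j,j'\in J_{i+1}$, the set $P_j\triangle P_{j'}$ is covered by the sets $\Delta_l$ that occur in this sum. So \eqref{difference.eq} yields
\begin{equation}\label{slow.eq}
\|(G_j-G_{j'})u_i\|\le2\Big(\frac{32K}R\Big)^{1/2}\le\tfrac14K^{-3/2},\qquad j,j'\in J_{i+1}.
\end{equation}
Fix one index $j'\in J_{i+1}$ and perform a step of the usual frame algorithm,
\begin{equation*}
u_{i+1}:=u_i+w-G_{j'}u_i.
\end{equation*}
By \eqref{equation.eq}, for every $j\in J_{i+1}$,
\begin{equation*}
c^{(j)}-u_{i+1}=(I-G_j)\big(c^{(j)}-u_i\big)+(G_{j'}-G_j)u_i.
\end{equation*}
By \eqref{contraction.eq}, \eqref{claim.eq} and \eqref{slow.eq}, the right-hand side has norm at most $\epsilon_{i+1}$. This proves the claim.

\smallskip
{\em Step 5: conclusion.}
Since $L_j\subset P_j'$, we have $\|c\|_{L_j}\le\|c\|$ for all $c$. For each of the $R$ indices $j\in J_q$, it follows from \eqref{column.eq}, \eqref{epsilon.eq} and \eqref{claim.eq} that
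\begin{equation*}
\|u_q\|_{L_j}\ge\|c^{(j)}\|_{L_j}-\|c^{(j)}-u_q\|\ge\tfrac12K^{-1/2}.
\end{equation*}
The sets $L_j$ are disjoint subsets of $Q$, so \eqref{square.eq} and \eqref{usize.eq} give
\begin{equation*}
\frac R{4K}\le\sum_{j\in J_q}\|u_q\|^2_{L_j}\le\|u_q\|_Q^2\le16K.
\end{equation*}
This is impossible for $R=(8K)^4$, and \eqref{bound.eq} is proved.
\end{proof}

We remark that digits must be omitted at infinitely many levels for Theorem \ref{main.thm}(ii) to hold; compare the convolution examples in \cite{HLL}. Suppose that no digit is omitted beyond level $L$. Then $\mu_\cA$ is the convolution of the uniform measure on a finite set $X\subset(d_L\rho_L)^{-1}\Z$ with a tail measure. By Theorem \ref{ds.thm} and rescaling, the tail has an orthonormal basis with frequencies in a set $\Lambda'\subset\rho_{L+1}\Z$, and these exponentials equal $1$ on $X$. Choose $\Gamma\subset\R$ such that the square matrix $(e_\gamma(x))_{x\in X,\gamma\in\Gamma}$ is invertible. Then $\{e_{\gamma+\lambda}\}_{\gamma\in\Gamma,\lambda\in\Lambda'}$ is a Riesz basis for $L^2(\mu_\cA)$.

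The proof of Theorem \ref{main.thm}(ii) also applies when $b_n=d_n$ for all $n$, since digits are then unique outside a countable set. In that case $\mu_\cA$ is the normalized Lebesgue measure on a compact subset of $[0,1]$, and we obtain another proof of the theorem of \cite{KNO}.

Our argument needs long arithmetic progressions, so the growth of $d_n$ is essential to it. It does not decide whether the restriction of the one-fourth Cantor measure of \cite{JP} to a set of positive measure always has a Riesz basis of exponentials.

\appendix
\section{\bf Hausdorff dimensions of Riesz product measures}

In this appendix we prove Proposition \ref{dimension.prop}. By \eqref{restriction.eq}, whose proof used only \eqref{bd.eq} and \eqref{mass.eq}, we have $\mu_\cA\le\theta^{-1}\mu_{\cB,\cD}$.

Prescribing the first $n$ digits divides $C(\cB,\cD)$ into $d_1\cdots d_n$ pieces of equal $\mu_{\cB,\cD}$-measure. By \eqref{bd.eq}, their left endpoints are distinct multiples of $(d_n\rho_n)^{-1}$. By \eqref{tail.eq}, their diameters are at most $4/(3\rho_{n+1})$, and they lie in different cells of the grid $(d_n\rho_n)^{-1}\Z$. Since $d_1\cdots d_n/\rho_{n+1}\le2^{-n}$, the set $C(\cB,\cD)$ has Lebesgue measure zero. Every point has $\mu_{\cB,\cD}$-measure at most $(d_1\cdots d_n)^{-1}$ for all $n$. Thus $\mu_\cA$ is singular and has no atoms.

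Now assume \eqref{dimension.eq}. The Stolz--Ces\`aro theorem and the second limit in \eqref{dimension.eq} give
\begin{equation}\label{stolz.eq}
\lim_{n\to\infty}\frac{\ln(d_1\cdots d_n)}{\ln\rho_{n+1}}
=\lim_{n\to\infty}\frac{\ln(d_1\cdots d_{n-1})}{\ln\rho_{n+1}}=\alpha.
\end{equation}
The coverings above then show that $C(\cB,\cD)$ has Hausdorff dimension at most $\alpha$. This settles the case $\alpha=0$.

Let $0<s<\alpha$, and let $U$ be an interval of length $r$ with $1/\rho_{n+1}\le r<1/\rho_n$. It meets at most $d_n+1$ cells of the grid $(d_n\rho_n)^{-1}\Z$. By \eqref{stolz.eq}, for all large $n$,
\begin{equation*}
\mu_\cA(U)\le\frac{d_n+1}{\theta\,d_1\cdots d_n}\le\frac2{\theta\,d_1\cdots d_{n-1}}\le\frac2{\theta\rho_{n+1}^s}\le\frac2\theta\,r^s.
\end{equation*}
By the mass distribution principle \cite{Fal}, every Borel set of positive $\mu_\cA$-measure has Hausdorff dimension at least $s$. Letting $s$ tend to $\alpha$ completes the proof.

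\end{document}
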